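\documentclass[a4paper,twoside]{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{}{\textbf.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citing}{}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\Rn}{\mathbf R^n}
\newcommand{\B}{\mathbf B}
\newcommand{\Test}{\mathscr D}
\newcommand{\Leb}{\mathscr L^n}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\ud}{\,\mathrm d}

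\title{A short proof of the Rademacher-Stepanov theorem for distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We reprove Menne's Rademacher-Stepanov type theorem for distributions in all
dimensions and orders, including its Banach space valued and uniform versions.
Taylor's formula in the radius reduces the problem to order zero, where a
telescoping sum reduces it to Lebesgue's differentiation theorem. The proof
needs no Whitney extension or Whitney partition of unity, no Poincaré
inequality, and no form of Rademacher's theorem. The accompanying results on
Borel regularity, rectifiability, and Lusin approximation are recovered as
well.
\end{abstract}

\paragraph{MSC-classes 2020} 46F10 (Primary); 26B05 (Secondary).

\section{Introduction}

Łojasiewicz \cite{Loj57,Loj58} assigned a value to a distribution at a point if
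its dilations about that point converge to a constant. On the real line,
Zieleźny \cite{Zie60} showed that a value exists at almost every point where
the dilations merely stay bounded. Menne \cite{Men21} extended this to all
dimensions and orders, within a theory parallel to that of Calderón and Zygmund
\cite{CZ61} for functions. Our aim is a simpler proof of that extension,
Theorem~C below, and of the theory surrounding it. The theorems are Menne's and
keep his letters; none of his results is used in our proofs.

\emph{In the whole paper, $n \geq 1$, $i \geq 0$, and $k$ are integers, $Y$ is
a real Banach space, $T \in \Test'(\Rn,Y)$, and $0 < \alpha \leq 1$.}

\subsection{The differentiability theory}

For $a \in \Rn$ and $r>0$, let $\Test_{a,r}$ consist of those $\phi \in
\Test(\Rn,Y)$ with support in the closed ball $\B(a,r)$, and put
\begin{align*}
	T^{a,r}(\phi) &= r^{-n} T_x \big( \phi((x-a)/r) \big), \\
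	[\phi]^i_{a,r} &= \sup \{ r^m \|\Der^m \phi(x)\| : x \in \B(a,r),\ 0
	\leq m \leq i \}, \\
	|T|^i_{a,r} &= \sup \{ T^{a,r}(\phi) : \phi \in \Test_{0,1},\
	[\phi]^i_{0,1} \leq 1 \} \in [0,\infty].
\end{align*}

\begin{citing}[\textbf{Definition} (see {\cite[2.10, 2.16, 2.20, 2.23]{Men21}})]
\upshape
For $k \geq 0$, we call $T$ \emph{pointwise differentiable of order $k$ at $a$}
if some polynomial $P : \Rn \to Y^\ast$ of degree at most $k$ satisfies
\[
	(T-P)^{a,r}(\phi) = o(r^k) \quad \text{as $r \to 0+$, for each $\phi
	\in \Test(\Rn,Y)$}.
\]
For $k+\alpha \geq 0$, \emph{order $(k,\alpha)$} is defined with
$O(r^{k+\alpha})$ in place of $o(r^k)$; here $P=0$ if $k=-1$. The prefix
$\bnu^i$ indicates that the respective bound holds for $|T-P|^i_{a,r}$. We
call $P$ the \emph{jet} and write $\pt \Der^m T(a) = \Der^m P(a)$ for $0 \leq m
\leq k$. In case of order $(-1,1)$ we say that $T$ is \emph{bounded} at $a$,
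and in case of order $0$ that $T$ has the \emph{value} $P(a)$ at $a$.
\end{citing}

The theory rests on the following four theorems.

\begin{citing}[\textbf{Theorem A} (see \ref{thm:borel})]
Suppose $k \geq 0$ and $Y$ is separable. Then, the points of pointwise
differentiability of order $k$ form a Borel set, on which $\pt \Der^k
T(\cdot)(v_1,\ldots,v_k)(y)$ is a Borel function for all $v_1,\ldots,v_k \in
\Rn$ and $y \in Y$. If $Y^\ast$ is separable, $\pt \Der^k T$ is Borel for the
norm topology.
\end{citing}

\begin{citing}[\textbf{Theorem B} (see \ref{thm:rectifiable})]
Suppose $k+\alpha \geq 0$. Then, the points of pointwise differentiability of
order $(k,\alpha)$ form a countable union of compact sets $C_j$. If $k \geq 0$,
there are $f_j : \Rn \to Y^\ast$ of class $(k,\alpha)$ with $\Der^m f_j = \pt
\Der^m T$ on $C_j$ for $0 \leq m \leq k$.
\end{citing}

\begin{citing}[\textbf{Theorem C} (see \ref{cor:main})]
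Suppose $k \geq 0$ and $Y$ is separable. Then, $T$ is pointwise differentiable
of order $k$ at almost every point at which it is pointwise differentiable of
order $(k-1,1)$.
\end{citing}

\begin{citing}[\textbf{Theorem D} (see \ref{thm:lusin})]
Suppose $k \geq 0$, $Y^\ast$ is separable, and $\epsilon>0$. Then, some $g :
\Rn \to Y^\ast$ of class $k$ satisfies $\Der^m g = \pt \Der^m T$ for $0 \leq m
\leq k$ at all points of pointwise differentiability of order $k$ outside a set
of measure less than $\epsilon$.
\end{citing}

Theorem~C has two refinements which preserve the index $i$: Menne's Theorem~F
and \cite[4.22]{Men21}. Both are contained in \ref{thm:uniform}. His
Theorems E and E$'$ on partial derivatives appear in \ref{thm:partials}, and
his Poincaré inequality, Theorem~G, in \ref{thm:poincare}.

\subsection{Concept of the proofs}

In \cite{Men21}, Theorem~C is obtained in three stages. Firstly, the jets are
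extended by Whitney's theorem to functions of class $(k-1,1)$. Secondly, these
functions are differentiated by means of weak compactness and a Poincaré
inequality in negative norms. Thirdly, the remainders are treated by
Theorem~F, whose proof mollifies and truncates them, estimates the result with
a Whitney partition of unity, and extracts a weak limit. Liu \cite{Liu24}
later studied the analogous theorem for norms dual to Sobolev norms by means of
elliptic estimates.

We remove the first two stages by differentiating $T$ instead of extending its
jets. Wherever $T$ has order $(k-1,1)$, its partial derivatives of order $k$
are bounded. Wherever these have values, Taylor's formula for the real function
$r \mapsto T^{a,r}(\phi)$ shows that $T$ has order $k$. So only $k=0$ needs to
be treated.

The third stage is replaced by an estimate at a single scale,
\ref{lemma:scale}, which just expresses that the translates of a mollifier
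integrate to one. Suppose $T$ is uniformly bounded on a closed set, and
$\chi_t$ cuts off at distance about $t$ from that set. The estimate bounds
$(\chi_{2t}-\chi_t)T$ by the measure of a shell around the set. As dyadic shells
have bounded overlap, $\chi_t T$ converges. The limit is a bounded function,
and its difference from $T$ is negligible at density points.

The complete proof of Theorem~C consists of \ref{basic}, \ref{lemma:taylor},
\ref{thm:partials}, and \ref{lemma:scale}--\ref{cor:main}. Beyond calculus, it
uses the uniform boundedness principle, the duality of scalar $L^1$ and
$L^\infty$, and Lebesgue's differentiation theorem. The refinements follow from
one more application of \ref{lemma:scale}. Whitney's extension theorem enters
only in Theorems B and~D, which themselves assert the existence of extensions.
The origins of the ingredients are recorded in remarks following the proofs.

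\subsection{Notation}

The space $\Test'(\Rn,Y)$ consists of the real valued linear functionals on
$\Test(\Rn,Y)$ that are continuous on each Fréchet space $\Test_{a,r}$. A
locally bounded $f : \Rn \to Y^\ast$ with $\langle y,f \rangle$ measurable for
all $y \in Y$ is identified with the distribution $\phi \mapsto \int \langle
\phi,f \rangle$. Integrals and null sets refer to Lebesgue measure $\Leb$. The
letters $\xi$, $\eta$ denote multi-indices, and $z^\xi \phi$ is the function $z
\mapsto z^\xi \phi(z)$. Class $(k,\alpha)$ means class $k$ with $k$-th
derivative locally Hölder continuous with exponent $\alpha$.

We fix a smooth $\Phi : \Rn \to [0,\infty)$ with $\spt \Phi \subset \B(0,1)$
and $\int \Phi = 1$, and set $\Phi_t(x) = t^{-n} \Phi(x/t)$. The letter
$\Gamma$ stands for varying positive constants that depend only on $n$, $\Phi$,
and the integers $i$, $k$, $l$ at hand.

\section{Basic properties}

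We list the consequences of scaling in \ref{basic} and then relate $T$ to its
partial derivatives in \ref{lemma:taylor} and \ref{thm:partials}.

\begin{miniremark} \label{basic}
The jet is unique: if $P$ is a polynomial of degree at most $k$, then so is $r
\mapsto P^{a,r}(\phi)$, which therefore vanishes if it is $o(r^k)$. We also
note four further facts.
\begin{enumerate}
\item \label{basic:mono} The number $|T|^i_{a,r}$ is the supremum of $r^{-n}
T(\phi)$ over $\phi \in \Test_{a,r}$ with $[\phi]^i_{a,r} \leq 1$. Hence, it is
nonincreasing in $i$, and
\[
	|T|^i_{b,s} \leq (r/s)^{n+i} |T|^i_{a,r} \quad \text{if $\B(b,s)
	\subset \B(a,r)$}.
\]

\item \label{basic:der} We have $(\Der^\xi T)^{a,r}(\phi) = (-r)^{-|\xi|}
T^{a,r}(\Der^\xi \phi)$, and thus
\[
	|\Der^\xi T|^{i+|\xi|}_{a,r} \leq r^{-|\xi|} |T|^i_{a,r}.
\]
So $\Der^\xi$ lowers the order of pointwise differentiability by $|\xi|$, as
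long as the resulting order is defined, and takes the jet $P$ to $\Der^\xi P$.

\item \label{basic:ubp} The function $T^{a,r}(\phi)$ is smooth in $(a,r)$. As
$T^{a,r}(\phi) = \lambda^n T^{a,\lambda r}(\phi(\lambda\,\cdot))$ for
$\lambda>0$, the definitions need only be tested with $\phi \in \Test_{0,1}$.
Moreover, order $(k,\alpha)$ at $a$ is equivalent to $\bnu^i$ order
$(k,\alpha)$ at $a$ for some $i$. To see this, apply the uniform boundedness
principle on $\Test_{0,1}$ to the functionals $r^{-k-\alpha}(T-P)^{a,r}$ with
$0<r\leq 1$.

\item \label{basic:poly} Polynomials $P : \Rn \to Y^\ast$ of degree at most $k
\geq 0$ satisfy
\[
	\Gamma^{-1} |P|^i_{a,r} \leq \max_{0 \leq m \leq k} r^m \|\Der^m P(a)\|
	\leq \Gamma |P|^i_{a,r}.
\]
Indeed, we may assume $a=0$ and $r=1$. The first inequality is then clear. The
second holds for $Y = \mathbf R$ by equivalence of norms in finite dimensions,
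and in general by applying this case to $\langle y,P \rangle$ with $|y| \leq
1$.
\end{enumerate}
\end{miniremark}

\begin{lemma} \label{lemma:taylor}
Suppose $k \geq 1$ and $\Der^\xi T$ is bounded at $a$ whenever $|\xi|=k$.

Then, there is a polynomial $P : \Rn \to Y^\ast$ of degree at most $k-1$ with
\[
	(T-P)^{a,r}(\phi) = \sum_{|\xi|=k} \frac{k}{\xi!} \int_0^r (r-s)^{k-1}
	(\Der^\xi T)^{a,s}(z^\xi \phi) \ud s
\]
for all $r>0$ and $\phi \in \Test(\Rn,Y)$.
\end{lemma}

\begin{proof}
Let $F(r) = T^{a,r}(\phi)$. The chain rule and
\ref{basic}\,\eqref{basic:der} give
\[
	F'(r) = -r^{-1} \sum_{j=1}^n T^{a,r}(\Der_j(z_j\phi)) = \sum_{j=1}^n
	(\Der_j T)^{a,r}(z_j \phi),
\]
and iteration gives $F^{(m)}(r)/m! = \sum_{|\xi|=m} (\Der^\xi T)^{a,r}(z^\xi
\phi)/\xi!$.

If $k=1$, then $F'$ is bounded near $0$, so $L(\phi) = F(0+)$ exists. By
uniform boundedness, $L$ is a distribution. It is constant, because $(\Der_j
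L)(\phi) = \lim_{r \to 0+} r (\Der_j T)^{a,r}(\phi) = 0$ for all $j$. Thus $T$
has a value at $a$, and in particular is bounded there.

For general $k$, downward induction on $|\xi|$ now shows that each $\Der^\xi T$
with $|\xi|<k$ has a value $\upsilon_\xi$ at $a$. The polynomial $P(x) =
\sum_{|\xi|<k} (x-a)^\xi \upsilon_\xi/\xi!$ satisfies $P^{a,r}(\phi) =
\sum_{m<k} F^{(m)}(0+) r^m/m!$. As $F^{(k)}$ is bounded near $0$, the assertion
is Taylor's formula for $F$ with integral remainder.
\end{proof}

\begin{theorem} \label{thm:partials}
Suppose $k \geq 1$, $l$ is an integer, and all $\Der^\xi T$ with $|\xi|=k$ are
pointwise differentiable at $a$ of order $l \geq 0$, respectively of order
$(l,\alpha)$ with $l+\alpha \geq 0$.

Then, $T$ is pointwise differentiable at $a$ of order $k+l$, respectively
$(k+l,\alpha)$. The same holds with the prefix $\bnu^i$ in both hypothesis and
conclusion.
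\end{theorem}

\begin{proof}
By \ref{basic}\,\eqref{basic:der}, $\Der^\eta T$ has a value $\upsilon_\eta$ at
$a$ for $k \leq |\eta| \leq k+l$, and the polynomial $Q(x) = \sum_{k \leq
|\eta| \leq k+l} (x-a)^\eta \upsilon_\eta/\eta!$ is such that $\Der^\xi Q$ is
the jet of $\Der^\xi T$ whenever $|\xi|=k$. (If $l=-1$, then $Q=0$.) Apply
\ref{lemma:taylor} to $T-Q$. The terms $(\Der^\xi(T-Q))^{a,s}(z^\xi\phi)$ are
$o(s^l)$, respectively $O(s^{l+\alpha})$, and integration gains the factor
$r^k$. In the $\bnu^i$ case, these bounds are uniform for $\phi \in
\Test_{0,1}$ with $[\phi]^i_{0,1} \leq 1$, since $[z^\xi \phi]^i_{0,1} \leq
\Gamma [\phi]^i_{0,1}$.
\end{proof}

\begin{remark}
This is \cite[3.11]{Men21}. The idea of proving it by differentiation in the
radius is due to Estrada; it is sketched in \cite[3.12]{Men21} and developed in
\cite{Liu24}. Here it also serves to reduce Theorem~C to order zero. The facts
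in \ref{basic} are standard; compare \cite[2.12, 2.21, 3.8]{Men21}.
\end{remark}

\section{The Rademacher-Stepanov theorem}

We prove Theorem~C in \ref{lemma:scale}--\ref{cor:main} and its refinements in
\ref{lemma:upgrade} and \ref{thm:uniform}.

\begin{lemma} \label{lemma:scale}
Suppose $t>0$, $0 \leq M<\infty$, $\psi \in \Test(\Rn,Y)$, and $|T|^i_{c,t}
\leq M$ whenever $\B(c,t)$ meets $\spt \psi$.

Then, $|T(\psi)| \leq \Gamma M \int [\psi]^i_{c,t} \ud c$.
\end{lemma}

\begin{proof}
The functions $\psi_c = \Phi_t(\cdot - c)\psi \in \Test_{c,t}$ depend
continuously on $c$ and have integral $\psi$ with respect to $c$. Hence,
$T(\psi) = \int T(\psi_c) \ud c$. By Leibniz' rule, $[\psi_c]^i_{c,t} \leq
\Gamma t^{-n} [\psi]^i_{c,t}$, so $|T(\psi_c)| \leq \Gamma M [\psi]^i_{c,t}$ by
\ref{basic}\,\eqref{basic:mono}.
\end{proof}

\begin{theorem} \label{thm:zero}
Suppose $Y$ is separable and $A = \{ a : \limsup_{r \to 0+} |T|^i_{a,r} <
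\infty \}$.

Then, $T$ has a value at almost every $a \in A$. If $Y^\ast$ is separable, $T$
is $\bnu^i$ pointwise differentiable of order $0$ at almost every $a \in A$.
\end{theorem}

\begin{proof}
We drop the superscript $i$. The set $A$ is the union of the sets
\[
	A_j = \{ b : |T|_{b,s} \leq j \text{ for } 0<s\leq 1/j \}, \quad
	j=1,2,3,\ldots,
\]
which are closed as $T^{b,s}(\phi)$ is continuous in $b$. Fix $j$ with $A_j
\neq \varnothing$ and let $d = \dist(\cdot,A_j)$. For now, $r$ and $t$ are
powers of $2$ not exceeding $1/(10j)$. By \ref{basic}\,\eqref{basic:mono}, we
have $|T|_{c,t} \leq 10^{n+i} j$ whenever $d(c) \leq 9t$.

Let $\chi_t$ be the convolution of $\Phi_t$ with the characteristic function of
$\{ d \leq 3t \}$. Then, $\|\Der^m \chi_t\| \leq \Gamma t^{-m}$ for $m \leq i$,
and
\[
	\chi_t = 1 \text{ on } \{ d \leq 2t \}, \quad \spt \chi_t \subset \{ d
	\leq 4t \}, \quad \spt(\chi_{2t}-\chi_t) \subset \{ 2t \leq d \leq 8t
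	\}.
\]
For $\phi \in \Test(\Rn,Y)$, Leibniz' rule and \ref{lemma:scale} therefore give
\begin{align}
	|T(\chi_t \phi)| &\leq \Gamma j \int [\phi]_{c,t} \ud c,
	\label{eq:inner} \\
	|T((\chi_{2t}-\chi_t)\phi)| &\leq \Gamma j \int_{\{t \leq d \leq 9t\}}
	[\phi]_{c,t} \ud c. \label{eq:shell}
\end{align}
The shells $\{ t \leq d \leq 9t \}$ miss $A_j$, and no point lies in more than
four of them. Summing \eqref{eq:shell} over $t \leq r/2$, we find that $S(\phi)
= \lim_{t \to 0+} T(\chi_t \phi)$ exists and that
\begin{equation} \label{eq:outer}
	|T(\chi_r \phi) - S(\phi)| \leq \Gamma j \int_{\Rn \setminus A_j}
	[\phi]_{c,r} \ud c.
\end{equation}
As $[\phi]_{c,t}$ decreases to $|\phi(c)|$ when $t \to 0+$, \eqref{eq:inner}
yields
\begin{equation} \label{eq:l1}
	|S(\phi)| \leq \Gamma j \int |\phi|.
\end{equation}
If $a \in A_j$ and $\phi \in \Test_{a,r}$, then $\chi_r \phi = \phi$, while
$[\phi]_{c,r}$ is at most $[\phi]_{a,r}$ and vanishes for $c \notin \B(a,2r)$.
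So \eqref{eq:outer} implies
\[
	|T-S|_{a,r} \leq \Gamma j r^{-n} \Leb(\B(a,2r) \setminus A_j).
\]
At each density point $a$ of $A_j$, we conclude $|T-S|_{a,r} \to 0$ as $r \to
0+$, at first along powers of $2$, and then without restriction by
\ref{basic}\,\eqref{basic:mono}.

It remains to prove the assertions for $S$. By \eqref{eq:l1}, $S$ is a bounded
function; if $Y = \mathbf R$, Lebesgue's differentiation theorem thus finishes
the proof. For general $Y$, we include the routine details.

Let $Z$ be a countable dense rational subspace of $Y$. For $y \in Z$,
\eqref{eq:l1} provides a measurable $f_y$ with $|f_y| \leq \Gamma j|y|$ and
$S(\zeta y) = \int \zeta f_y$ for $\zeta \in \Test(\Rn,\mathbf R)$. For almost
all $x$, the map $y \mapsto f_y(x)$ is rationally linear, and so extends to
some $f(x) \in Y^\ast$ with $\|f(x)\| \leq \Gamma j$. The functions $\zeta y$
span a subspace of $\Test(\Rn,Y)$ that is dense for the norm $\int |\phi|$;
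hence $S=f$. At a common Lebesgue point $a$ of all $f_y$, we have
\[
	(S-f(a))^{a,r}(\phi) = \int \langle \phi(z), f(a+rz)-f(a) \rangle \ud z
	\to 0 \quad \text{as $r \to 0+$}
\]
for $\phi = \zeta y$, and then for all $\phi$ by the same density. Finally,
suppose $Y^\ast$ is separable. For $\upsilon$ in a countable dense subset of
$Y^\ast$, the functions $\|f-\upsilon\|$ are measurable, being countable
suprema of measurable functions. At their common Lebesgue points $a$, we obtain
$|S-f(a)|_{a,r} \leq r^{-n} \int_{\B(a,r)} \|f-f(a)\| \to 0$.
\end{proof}

\begin{corollary} \label{cor:main}
Suppose $k \geq 0$, $Y$ is separable, and $T$ is pointwise differentiable of
order $(k-1,1)$ at each point of a set $A$.

Then, $T$ is pointwise differentiable of order $k$ at almost every $a \in A$.
\end{corollary}

\begin{proof}
By \ref{basic}\,\eqref{basic:der}, each $\Der^\xi T$ with $|\xi|=k$ is bounded
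at every point of $A$. By \ref{basic}\,\eqref{basic:ubp} and \ref{thm:zero},
applied for all $i$, it has a value at almost every point of $A$. If $k \geq
1$, we conclude by \ref{thm:partials} with $l=0$.
\end{proof}

\begin{remark}
The splitting of $T$ into a bounded function and a part controlled by the
measure of the complement of $A_j$ comes from \cite[Appendix]{Men13} and
\cite[4.15, 4.17]{Men21}, where it is constructed differently. The cutoffs
$\chi_t$ are the usual ones, see \cite[1.4.1]{Hor90}. Dyadic sums of cutoffs
are a familiar means of extending distributions across a point or a closed set,
see \cite[\S\,5]{BF00} and \cite{Dan14}.
\end{remark}

\begin{lemma} \label{lemma:upgrade}
Suppose $k \geq 1$, $\delta>0$, $0 \leq M<\infty$, $a \in A \subset \Rn$,
$\dist(x,A) = o(|x-a|)$ as $x \to a$, and polynomials $P_b$ of degree at most
$k$ satisfy
\[
	|T-P_b|^i_{b,s} \leq M s^k \quad \text{for $b \in A$ and $0<s\leq
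	\delta$}.
\]
Suppose also that all $P_b$ vanish, or that $|T|^l_{a,r} = o(r^k)$ for some $l
\geq i$.

Then, $|T|^i_{a,r} = o(r^k)$ as $r \to 0+$.
\end{lemma}

\begin{proof}
Fix $0<\epsilon\leq 1$ and write $s = 2\epsilon r$. From \ref{lemma:scale} with
$t = \epsilon r$, we get
\[
	|T|^i_{a,r} \leq \Gamma \sup \{ |T|^i_{c,\epsilon r} : c \in \B(a,2r)
	\}.
\]
If $r$ is small, then for each such $c$ there is $b \in A$ with $\B(c,\epsilon
r) \subset \B(b,s) \subset \B(a,5r)$, and \ref{basic}\,\eqref{basic:mono} gives
\[
	|T|^i_{c,\epsilon r} \leq \Gamma |T|^i_{b,s} \leq \Gamma \big( Ms^k +
	|P_b|^i_{b,s} \big).
\]
The last term vanishes in the first case. In the second case,
\ref{basic}\,\eqref{basic:mono}\,\eqref{basic:poly} yield
\[
	|P_b|^i_{b,s} \leq \Gamma |P_b|^l_{b,s} \leq \Gamma \big( Ms^k +
	(5r/s)^{n+l} |T|^l_{a,5r} \big).
\]
Either way, $\limsup_{r \to 0+} r^{-k} |T|^i_{a,r} \leq \Gamma M \epsilon^k$
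with $\Gamma$ independent of $\epsilon$.
\end{proof}

\begin{theorem} \label{thm:uniform}
Suppose $k \geq 0$, $Y$ is separable, and $T$ is $\bnu^i$ pointwise
differentiable of order $(k-1,1)$, with jet $P_a$, at each point $a$ of a set
$A$.

Then, the following holds for almost every $a \in A$.
\begin{enumerate}
\item \label{uniform:weak} $T$ is pointwise differentiable of order $k$ at $a$.
\item \label{uniform:norm} If $Y^\ast$ is separable, $T$ is $\bnu^i$ pointwise
differentiable of order $k$ at $a$.
\item \label{uniform:null} If $k \geq 1$ and $P_a = 0$, then $T$ is $\bnu^i$
pointwise differentiable of order $k$ at $a$ and $\pt \Der^k T(a) = 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of \ref{thm:zero} and \ref{cor:main}, only \eqref{uniform:norm} and
\eqref{uniform:null} with $k \geq 1$ remain. We cover $A$ by the sets
\[
	A_j = \{ b \in A : |T-P_b|^i_{b,s} \leq j s^k \text{ for } 0<s\leq 1/j
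	\}.
\]
For any $E \subset \Rn$, the condition $\dist(x,E) = o(|x-a|)$ holds at the
density points $a$ of the closure of $E$, hence at almost every $a \in E$. So
the first case of \ref{lemma:upgrade}, applied to the sets $\{ b \in A_j :
P_b=0 \}$, gives \eqref{uniform:null}.

If $Y^\ast$ is separable, then \ref{basic}\,\eqref{basic:der}, \ref{thm:zero},
and \ref{thm:partials} show that $T$ is $\bnu^{i+k}$ pointwise differentiable
of order $k$ at almost every $a \in A_j$. Let $Q$ be the jet of order $k$ at
such a point. The second case of \ref{lemma:upgrade}, applied to $A_j$, $T-Q$,
and $P_b-Q$ with $l=i+k$, gives \eqref{uniform:norm}.
\end{proof}

\begin{remark}
The proof of \eqref{uniform:null} does not use separability. Moreover, it only
excludes points of the sets $\{ b \in A_j : P_b = 0 \}$ at which these sets are
porous. Thus \eqref{uniform:null} holds for every Banach space $Y$, with a
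$\sigma$-porous exceptional set.
\end{remark}

\section{Rectifiability, Borel regularity, and approximation}

We state the classical extension theorems in \ref{whitney} and then derive
Theorems B, A, and~D.

\begin{miniremark} \label{whitney}
Suppose $k \geq 0$, $C \subset \Rn$ is closed, and $P_a : \Rn \to Y^\ast$, for
$a \in C$, are polynomials of degree at most $k$. Below, $m = 0,\ldots,k$.
\begin{enumerate}
\item \label{whitney:ck} If $\|\Der^m(P_a-P_b)(b)\| = o(|a-b|^{k-m})$ as $|a-b|
\to 0$, uniformly on compact subsets of $C$, then some $g : \Rn \to Y^\ast$ of
class $k$ satisfies $\Der^m g(a) = \Der^m P_a(a)$ for $a \in C$; see
\cite[3.1.14]{Fed69}.
\item \label{whitney:hoelder} If, for some $M<\infty$ and all $a,b \in C$,
\[
	\|\Der^m P_a(a)\| \leq M, \quad \|\Der^m(P_a-P_b)(b)\| \leq M
	|a-b|^{k+\alpha-m},
\]
then there is such a function $g$ of class $(k,\alpha)$.
\end{enumerate}
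For \eqref{whitney:hoelder}, let $\Lip(k+\alpha,C)$ be the space of real valued
families obeying these bounds, normed by the least $M$. By \cite[VI.2.3,
Theorem~4]{Ste70}, there is a bounded linear extension operator $E :
\Lip(k+\alpha,C) \to \Lip(k+\alpha,\Rn)$. Define $Q_x : \Rn \to Y^\ast$ by
$\langle y,Q_x \rangle = (E \langle y,P \rangle)_x$. Taking suprema over $|y|
\leq 1$ shows that the $Q_x$ obey the bounds on all of $\Rn$ with a larger $M$,
and so $g(x) = Q_x(x)$ is as required.
\end{miniremark}

\begin{miniremark} \label{compare}
Suppose $P$ and $Q$ are polynomials of degree at most $k$, and $r = |a-b|>0$.
Since $\B(b,r)$ lies in both $\B(a,2r)$ and $\B(b,2r)$,
\ref{basic}\,\eqref{basic:mono}\,\eqref{basic:poly} give
\[
	r^m \|\Der^m(P-Q)(b)\| \leq \Gamma \big( |T-P|^i_{a,2r} +
	|T-Q|^i_{b,2r} \big) \quad \text{for $0 \leq m \leq k$}.
\]
\end{miniremark}

\begin{theorem} \label{thm:rectifiable}
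Theorem~B holds.
\end{theorem}

\begin{proof}
Let $C_j$ consist of the $a \in \B(0,j)$ admitting a polynomial $P_a$ of degree
at most $k$ with $|T-P_a|^j_{a,r} \leq j r^{k+\alpha}$ for $0<r\leq 1/j$. By
\ref{basic}\,\eqref{basic:mono}\,\eqref{basic:ubp}, the union of the $C_j$ is
the set in question. By \ref{compare}, there is $M_j<\infty$ with
\[
	\|\Der^m(P_a-P_b)(b)\| \leq M_j |a-b|^{k+\alpha-m} \quad \text{for $0
	\leq m \leq k$}
\]
whenever $a,b \in C_j$ and $|a-b| \leq 1/(2j)$. Hence, the coefficients of
$P_a$ are uniformly norm continuous in $a \in C_j$ and extend continuously to
the closure of $C_j$. The inequality defining $C_j$ passes to the limit for
each test function, so $C_j$ is compact. The coefficients are then bounded on
$C_j$, so the displayed estimate holds for all $a,b \in C_j$ after enlarging
$M_j$. If $k \geq 0$, we apply \ref{whitney}\,\eqref{whitney:hoelder}.
\end{proof}

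\begin{theorem} \label{thm:borel}
Theorem~A holds.
\end{theorem}

\begin{proof}
By \ref{basic}\,\eqref{basic:der} and \ref{thm:partials}, $T$ has order $k$ at
$a$ if and only if all $\Der^\xi T$ with $|\xi|=k$ have values at $a$; these
values are the components of $\pt \Der^k T(a)$. We may thus assume $k=0$. As
$Y$ is separable, $\Test_{0,1}$ has a countable dense subset $\Delta$. We claim
that $T$ has a value at $a$ if and only if $T$ is bounded at $a$ and
\[
	\lim_{r,s \to 0+} \big( T^{a,r}(\phi) - T^{a,s}(\Phi \cdot
	{\textstyle\int} \phi) \big) = 0 \quad \text{for $\phi \in \Delta$}.
\]
Necessity is clear. Conversely, boundedness makes the $T^{a,r}$ with $r \leq 1$
equicontinuous on $\Test_{0,1}$, so the limit relation extends to all $\phi \in
\Test_{0,1}$. Taking $\phi = \Phi y$, we see that $\langle y,\upsilon \rangle =
\lim_{s \to 0+} T^{a,s}(\Phi y)$ defines some $\upsilon \in Y^\ast$. The
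relation then says that $\upsilon$ is the value of $T$ at $a$.

Boundedness is a Borel condition by \ref{thm:rectifiable}, and so is each limit
relation by continuity in $a$. Furthermore, $\langle y,\pt \Der^0 T(a) \rangle
= \lim_{j \to \infty} T^{a,1/j}(\Phi y)$ is a Borel function of $a$. Taking
countable suprema, so is $\|\pt \Der^0 T(a) - \upsilon\|$ for each $\upsilon
\in Y^\ast$. This gives the last assertion when $Y^\ast$ is separable.
\end{proof}

\begin{theorem} \label{thm:lusin}
Theorem~D holds.
\end{theorem}

\begin{proof}
Since $Y^\ast$ is separable, so is $Y$. Let $A$ be the set of points of
pointwise differentiability of order $k$, and let $P_a$ be the jet at $a \in
A$. By \ref{thm:borel}, $A$ and $a \mapsto P_a$ are Borel. So are the functions
\[
	h_{i,j}(a) = 2^{jk} |T-P_a|^i_{a,2^{-j}},
\]
as countably many test functions suffice in the supremum. By
\ref{basic}\,\eqref{basic:ubp} and \ref{thm:uniform}\,\eqref{uniform:norm},
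almost every $a \in A$ satisfies $\lim_{j \to \infty} h_{i,j}(a) = 0$ for all
large $i$.

Let $U_1,U_2,\ldots$ be the open unit cubes of the integer lattice. For each
$\mu$, Egorov's theorem provides an index $i$ and a compact $K_\mu \subset A
\cap U_\mu$ such that $\Leb((A \cap U_\mu) \setminus K_\mu) < 2^{-\mu}
\epsilon$ and $h_{i,j} \to 0$ uniformly on $K_\mu$. By
\ref{basic}\,\eqref{basic:mono} and \ref{compare}, the hypothesis of
\ref{whitney}\,\eqref{whitney:ck} holds on $K_\mu$. As the $K_\mu$ are disjoint
and form a locally finite family, it also holds on the closed set $\bigcup_\mu
K_\mu$. This yields $g$.
\end{proof}

\begin{remark}
The proof of \ref{thm:rectifiable} follows \cite[4.9]{Men21}, with a Cauchy
argument in place of weak compactness. In \ref{thm:lusin}, we combine the
theorems of Egorov and Whitney in the manner that is classical for functions;
compare \cite[3.1.15]{Fed69}.
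\end{remark}

\section{Poincaré inequality}

This section is independent of the preceding ones and is included to complete
the list of lettered theorems of \cite{Men21}. As $[\phi]^i_{0,1} = \sup
\|\Der^i \phi\|$ for $\phi \in \Test_{0,1}$, the next statement implies
Theorem~G, whose hypothesis concerns $\B(0,2)$.

\begin{theorem} \label{thm:poincare}
Suppose $k \geq 1$ and $|\Der^\eta T|^i_{0,1} \leq \kappa < \infty$ whenever
$|\eta|=k$.

Then, some polynomial $P : \Rn \to Y^\ast$ of degree at most $k-1$ satisfies
$|\Der^\xi(T-P)|^i_{0,1} \leq \Gamma \kappa$ whenever $|\xi|<k$.
\end{theorem}

\begin{proof}
Define $P$ by $\langle y,P(x) \rangle = \sum_{|\eta|<k} (\Der^\eta T)_b \big(
\Phi(b)(x-b)^\eta y \big)/\eta!$. Since $\Der^\xi P$ arises in the same way
from $\Der^\xi T$ and $k-|\xi|$, it suffices to treat $\xi=0$. For $\theta \in
\Test_{0,1}$ and $|\eta|=k$, let
\[
	\phi_\eta(z) = \frac{k}{\eta!} \int_0^1 \!\! \int (1-t)^{k-1} v^\eta
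	\Phi(z-tv) \theta(z+(1-t)v) \ud v \ud t.
\]
The integrand vanishes unless $|z| \leq 1$ and $|v| \leq 2$. Hence, $\phi_\eta
\in \Test_{0,1}$ and $[\phi_\eta]^i_{0,1} \leq \Gamma [\theta]^i_{0,1}$. The
conclusion now follows from the identity
\[
	(T-P)(\theta) = \sum_{|\eta|=k} (\Der^\eta T)(\phi_\eta).
\]
To verify it for smooth $T$, expand $T(x)$ about $b$ with integral remainder,
integrate against $\Phi(b)\theta(x)$, and substitute $b = z-tv$, $x =
z+(1-t)v$, which has Jacobian $1$. Both sides are values of $T$ at test
functions not depending on $T$, so the general case follows by mollification.
\end{proof}

\begin{remark}
The polynomial $P$ is Sobolev's averaged Taylor polynomial, see \cite{DS80}.
The maps $\theta \mapsto \phi_\eta$ are operators of Bogovski\u\i\ type; their
use in norms of negative order is known, see \cite{CM10}.
\end{remark}

\begin{thebibliography}{Men21}

\bibitem[BF00]{BF00} R.~Brunetti and K.~Fredenhagen. Microlocal analysis and
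interacting quantum field theories: renormalization on physical backgrounds.
\emph{Comm. Math. Phys.} 208 (2000), 623--661.

\bibitem[CZ61]{CZ61} A.~P. Calderón and A.~Zygmund. Local properties of
solutions of elliptic partial differential equations. \emph{Studia Math.} 20
(1961), 171--225.

\bibitem[CM10]{CM10} M.~Costabel and A.~McIntosh. On Bogovski\u\i\ and
regularized Poincaré integral operators for de Rham complexes on Lipschitz
domains. \emph{Math. Z.} 265 (2010), 297--320.

\bibitem[Dan14]{Dan14} N.~V. Dang. Extension of distributions, scalings and
renormalization of QFT on Riemannian manifolds. arXiv:1411.3670, 2014.

\bibitem[DS80]{DS80} T.~Dupont and R.~Scott. Polynomial approximation of
functions in Sobolev spaces. \emph{Math. Comp.} 34 (1980), 441--463.

\bibitem[Fed69]{Fed69} H.~Federer. \emph{Geometric measure theory}. Springer,
1969.

\bibitem[Hör90]{Hor90} L.~Hörmander. \emph{The analysis of linear partial
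differential operators~I}. Second edition, Springer, 1990.

\bibitem[Liu24]{Liu24} Y.-T. Liu. Higher order pointwise differential for
distribution. arXiv:2412.17691, 2024.

\bibitem[Łoj57]{Loj57} S.~Łojasiewicz. Sur la valeur et la limite d'une
distribution en un point. \emph{Studia Math.} 16 (1957), 1--36.

\bibitem[Łoj58]{Loj58} S.~Łojasiewicz. Sur la fixation des variables dans une
distribution. \emph{Studia Math.} 17 (1958), 1--64.

\bibitem[Men13]{Men13} U.~Menne. Second order rectifiability of integral
varifolds of locally bounded first variation. \emph{J. Geom. Anal.} 23 (2013),
709--763.

\bibitem[Men21]{Men21} U.~Menne. Pointwise differentiability of higher order
for distributions. \emph{Anal. PDE} 14 (2021), 323--354. arXiv:1803.10855.

\bibitem[Ste70]{Ste70} E.~M. Stein. \emph{Singular integrals and
differentiability properties of functions}. Princeton University Press, 1970.

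\bibitem[Zie60]{Zie60} Z.~Zieleźny. Über die Mengen der regulären und
singulären Punkte einer Distribution. \emph{Studia Math.} 19 (1960), 27--52.

\end{thebibliography}

\end{document}
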